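\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The cotangent criterion for random walks\\ in the quarter plane}
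\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a recurrence criterion for reflected random walks on $\Z_+^2$ whose steps towards the axes have size at most one. The interior step has zero or negative mean in each coordinate, and we assume neither a finite variance nor any regularity of its tails. Each axis carries a one-dimensional boundary walk. If the ladder heights of these two walks have indices $\gamma_1$ and $\gamma_2$, the planar walk is recurrent when $\gamma_1+\gamma_2>1$ and transient when $\gamma_1+\gamma_2<1$. If the reflection law is switched by a Markov chain with stationary distribution $\mu_k$, the criterion is the sign of $\sum_k\mu_k\cot(\pi\gamma_k)$. Menshikov, Petritis and Wade found this criterion for complexes of half-lines, which correspond to a deterministic interior step. As an application we classify zero-drift walks with infinite variance in stable domains of attraction. The part of the covariance matrix is played by a complex root of an explicit equation. For these walks we also find the exact moment exponent of the return time and, for power tails, prove recurrence in the critical case.
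\end{abstract}

\noindent{\em Key words:} Reflected random walk, quarter plane, heavy tails, recurrence, transience, ladder heights, Lyapunov functions, cotangent criterion.

\medskip
\noindent{\em AMS Subject Classification:} 60J10 (Primary); 60G50, 60G52 (Secondary)

\section{Introduction}

We consider Markov chains on $\Z_+^2$ that use one step law in the interior and other step laws on the two axes. We ask whether such a chain returns to the origin, when all the steps may be heavy-tailed. Two known results indicate what the answer should look like.

The first is one-dimensional. Kemperman's \emph{oscillating random walk}~\cite{kem} uses one step law on each side of the origin. Suppose that the ladder heights towards the origin have indices $\gamma_1$ and $\gamma_2$. Then the walk is recurrent if $\gamma_1+\gamma_2>1$ and transient if $\gamma_1+\gamma_2<1$; see Rogozin and Foss~\cite{rf}. Menshikov, Petritis and Wade~\cite{mpw}, motivated in part by many-dimensional partially homogeneous walks, joined finitely many half-lines by a routing matrix with stationary distribution $\mu_k$. For one-sided or symmetric power-law steps they showed that the deciding quantity is
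\begin{equation}\label{eq:cot}
\sum_k\mu_k\cot(\pi\gamma_k).
\end{equation}

The second concerns the quarter plane with zero drift in the interior. If the interior step has a moment of order greater than two, a linear map turns its covariance into the identity and the quadrant into a wedge. Let $\beta_1,\beta_2$ be the angles between the mean boundary steps and the outward directions of the corresponding sides. The walk is recurrent if $\beta_1+\beta_2>\pi$ and transient if $\beta_1+\beta_2<\pi$. This is due to Asymont, Fayolle and Menshikov~\cite{afm}, and for Brownian motion to Varadhan and Williams~\cite{vw,wil}. The statement depends on the covariance matrix, and so gives no indication of what happens when the variance is infinite.

We show that both are cases of one theorem. Remove one axis, and observe the resulting half-plane walk on its boundary line. This gives an ordinary random walk on $\Z$, whose descending ladder heights have some index $\gamma_k$. Our main result is that~\eqref{eq:cot} decides recurrence in the quarter plane, \emph{however heavy or irregular the interior step}. With finite variance one has $\gamma_k=\beta_k/\pi$. With the deterministic interior step $(-1,-1)$ one obtains the complex of half-lines.

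Here is an example of a new case. Let the interior step have mean zero, let both coordinates have the same tail $cy^{-\alpha}$ with $1<\alpha<2$, and let their large jumps occur separately. Let the mean boundary steps be proportional to $(r_1,1)$ and $(1,r_2)$. Then the walk is recurrent or transient according as
\[ r_1+r_2+2\cos(\pi/\alpha) \]
is negative or positive. We obtain a formula of this kind for any dependence between the large jumps.

A general interior step has no scaling limit, so powers and logarithms are not suitable Lyapunov functions. We instead construct from the interior law a \emph{scale function} on the two axes. Its mean increment over one crossing from axis to axis tends to $\pi\cot(\pi\gamma_k)$, for every reflection law with index $\gamma_k$.

Section~\ref{sec:model} contains the model and the main theorem. Section~\ref{sec:examples} gives examples, the explicit results for stable tails, and further references. The scale function is built in Section~\ref{sec:scale} and the main theorem is proved in Section~\ref{sec:class}. Section~\ref{sec:stable} proves the results on stable tails. Two one-dimensional lemmas are in Appendix~\ref{sec:app}.

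\section{Model and results}\label{sec:model}

Axis $1$ is $\Z_+\times\{0\}$ and axis $2$ is $\{0\}\times\Z_+$. For $e\in\{1,2\}$ we write $e'=3-e$. The process $(X_n,\iota_n)$ consists of a position in $\Z_+^2$ and a label in a finite set $\cS$. It is specified by:
\begin{itemize}
\item a partition $\cS=\cS_1\cup\cS_2$ and a stochastic matrix $P=(p(k,l);k,l\in\cS)$;
\item an \emph{interior step} $\xi=(\xi_1,\xi_2)\in\Z^2$, with $\xi_1,\xi_2\ge-1$;
\item for each $k\in\cS_e$, a \emph{boundary step} $\eta^k\in\Z^2$, with $\eta^k_e\ge-1$ and $\eta^k_{e'}\ge0$.
\end{itemize}
While the label is $k\in\cS_e$, the position moves by independent copies of $\xi$ off the axes and of $\eta^k$ on axis $e$. On arrival at axis $e'$ the label is replaced by one drawn from $p(k,\cdot)$. The walk is stopped at $\tau:=\min\{n\ge0:X_n=0\}$. The states are the pairs $(x,k)$ such that $k\in\cS_e$ whenever $x\ne0$ lies on axis $e$. We assume the following.
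\begin{description}
\item[(A0)] $P$ is irreducible, with stationary distribution $(\mu_k)$, and $p(k,l)=0$ whenever $k$ and $l$ lie in the same $\cS_e$.
\item[(A1)] $\E\xi_e\le0$ and $\Pr[\xi_e=-1]>0$ for $e=1,2$, and $\Pr[\xi_1+\xi_2=0]<1$.
\item[(A2)] From every state, $\tau<\infty$ with positive probability.
\end{description}
We call the walk \emph{recurrent} if $\tau<\infty$ a.s.\ from every state, and \emph{transient} otherwise. These terms have their usual meaning if a transition rule at the origin makes the chain irreducible. The \emph{ordinary quarter-plane walk} is the case $\cS_1=\{1\}$, $\cS_2=\{2\}$, in which the labels can be ignored.

Let $S=(S^1,S^2)$ be the unrestricted walk from $0$ with step $\xi$. For $n\in\Z_+$ put
\[ T^e_n:=\min\{l\ge0:S^e_l=-n\},\qquad A^e_n:=S^e_{T^{e'}_n}. \]
By (A1) these times are finite, and $A^e$ is a random walk on $\Z$. Thus the unrestricted walk started from $(0,n)$ first meets the horizontal line at $A^1_n$.

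For $k\in\cS_e$, the \emph{boundary walk} $k$ is the random walk on $\Z$ with step
\[ \eta^k_e+A^e_{\eta^k_{e'}}, \]
where $\eta^k$ and $A^e$ are independent. It records the successive visits to the boundary line of the half-plane walk with steps $\xi$ and $\eta^k$. Let $U_k(x)$ be the expected number of its strict descending ladder points in $[-x,0]$, counting the starting point $0$.
\begin{description}
\item[(A3)] For each $k\in\cS$, the function $U_k$ is regularly varying with index $\gamma_k\in(0,1]$.
\end{description}
This holds with $\gamma_k=1$ if the boundary walk has finite negative mean. It holds with $\gamma_k=\beta\rho$ if the boundary walk is attracted, without centring, to a strictly $\beta$-stable law giving mass $\rho>0$ to $(-\infty,0)$; see~\cite{rog} and \cite[\S8.9]{bgt}. We use the convention $\cot\pi=-\infty$.

\begin{theorem}\label{thm:main}
Suppose that (A0)--(A3) hold.
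\begin{itemize}
\item[(i)] If $\sum_{k\in\cS}\mu_k\cot(\pi\gamma_k)<0$, the walk is recurrent.
\item[(ii)] If $\sum_{k\in\cS}\mu_k\cot(\pi\gamma_k)>0$, the walk is transient.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Under (A1)--(A3), the ordinary quarter-plane walk is recurrent if $\gamma_1+\gamma_2>1$ and transient if $\gamma_1+\gamma_2<1$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} leaves out the case where the sum vanishes; we treat that case only for power tails, in Theorem~\ref{thm:fine}. The restriction to steps of size at most one towards the axes is that of the classical model, and the proof uses it in an essential way.
\end{remark}

\section{Examples and further results}\label{sec:examples}

\subsection{Complexes of half-lines}

Take $\xi=(-1,-1)$. Given integer random variables $\varphi_k$, take $\eta^k=(\varphi_k^+,\varphi_k^-)$ for $k\in\cS_1$, and exchange the coordinates for $k\in\cS_2$. From $(n,0)$ the walk next meets the axes at $(n+\varphi_k,0)$ if $n+\varphi_k\ge0$, and at $(0,|n+\varphi_k|)$ otherwise. So on the axes we see the lattice version of the model of~\cite{mpw}, and boundary walk $k$ has step $\varphi_k$. Any irreducible routing matrix can be brought to the form (A0), by adding to the label the parity of the number of crossings.

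For tail exponent $\alpha_k$ we have $\gamma_k=\alpha_k\wedge1$ for one-sided steps and $\gamma_k=(\alpha_k/2)\wedge1$ for symmetric steps. Theorem~\ref{thm:main} then gives the non-critical parts of Theorem~2.1 of~\cite{mpw}, on the lattice.

\subsection{Zero drift and infinite variance}

Consider the ordinary quarter-plane walk under the following assumption.
\begin{description}
\item[(Z)] (A1) and (A2) hold, $\E\xi=0$, and for $e=1,2$ we have $\E|\eta^e|<\infty$ and $\E\eta^e_{e'}>0$.
\end{description}
Write $r_e:=\E\eta^e_e/\E\eta^e_{e'}$. We begin with tails of the same order.
\begin{description}
\item[(St)] For some constants $a_n$, $S_n/a_n$ converges to an $\alpha$-stable law, $\alpha\in(1,2]$, that is not carried by a line.
\end{description}
For $\alpha<2$, the limit has L\'evy measure proportional to $\Pi(\ud r,\ud u)=\alpha r^{-1-\alpha}\,\ud r\,\sigma(\ud u)$ in polar coordinates. Here $\sigma$ is the limit law of $\xi/|\xi|$ given that $|\xi|$ is large, and is carried by $\R_+^2$ (see~\cite{res}). For $\alpha=2$, let $\sigma$ be any measure on the unit circle whose matrix of second moments is the limiting covariance.

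\begin{theorem}\label{thm:stable}
Suppose that (Z) and (St) hold. The equation
\begin{equation}\label{eq:root}
\int(u_1+zu_2)^\alpha\,\sigma(\ud u)=0,
\end{equation}
with the principal power, has exactly one root $z$ with $\Im z>0$. Put
\[ \Delta:=r_1+2\Re z+r_2|z|^2. \]
The walk is recurrent if $\Delta<0$ and transient if $\Delta>0$.
\end{theorem}

For $\alpha=2$ and covariance $\Gamma$ we get $\Gamma_{22}\Delta=r_1\Gamma_{22}-2\Gamma_{12}+r_2\Gamma_{11}$. This is the classical criterion, now on the whole domain of attraction of the normal law. If $\sigma$ has masses $c_1,c_2$ at $(1,0),(0,1)$, then $z=(c_1/c_2)^{1/\alpha}\re^{\ri\pi/\alpha}$, which gives the example in the introduction.

Define three angles in $(0,\pi)$ by
\[ \omega:=\arg z,\qquad\beta_1:=\arg(r_1+z),\qquad\beta_2:=\arg(r_2+1/\bar z). \]

\begin{theorem}\label{thm:fine}
Suppose that (Z) and (St) hold with $\alpha<2$, and that $\E|\eta^e|^\alpha<\infty$ for $e=1,2$.
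\begin{itemize}
\item[(i)] Let $\Delta<0$ and put
\[ q_\star:=\frac{\beta_1+\beta_2-\pi}{\alpha\omega}. \]
Then $0<q_\star<1$. If $0<q<q_\star$, then $\E_x[\tau^q]<\infty$ for all $x$. If $q>q_\star$, then $\E_x[\tau^q]=\infty$ for all $x$ outside a finite set.
\item[(ii)] Let $\Delta=0$. Suppose that $\E|\xi-\xi^*|^{\alpha+\delta}<\infty$ for some $\delta>0$ and some random vector $\xi^*\in\R_+^2$ whose law is a positive multiple of $\Pi$ outside a bounded set. Then the walk is recurrent.
\end{itemize}
\end{theorem}

When the tail exponents differ, a single boundary drift decides.

\begin{theorem}\label{thm:unequal}
Suppose that (Z) holds, and that $(S^1_n/a^1_n,S^2_n/a^2_n)$ converges to a law with non-degenerate stable marginals of indices $1<\alpha_1<\alpha_2\le2$. Then the walk is recurrent if $r_2<0$ and transient if $r_2>0$.
\end{theorem}

\subsection{Additional remarks}

The quarter-plane walk with non-zero interior drift was classified by Kingman and Malyshev; see~\cite{fmm}. For zero drift, ergodicity was treated in~\cite{fmm92}, recurrence in~\cite{afm}, and passage-time moments in~\cite{aim}, of which Theorem~\ref{thm:fine}(i) is the stable counterpart. Da Costa, Menshikov and Wade~\cite{cmw} allow steps of any bounded size towards the axes, which we do not, but they need an interior moment of order greater than two. Popov~\cite{pop} classifies critical Jackson networks, which have bounded steps, in every dimension. Work with heavy tails that we know of concerns stationary laws, as in~\cite{bi}, or models built from independent coordinates, as in~\cite{ck}.

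Behind Theorem~\ref{thm:stable} is the fact that the boundary walks are asymptotically Cauchy for every $\alpha\in(1,2]$. For Brownian motion this goes back to Spitzer~\cite{spi}.

\begin{problem}
Extend Theorem~\ref{thm:main} to the partially homogeneous walks of~\cite{cmw}, whose boundary processes are Markov additive.
\end{problem}

\section{The scale function}\label{sec:scale}

This section uses only (A1). Positive constants $c,C,\eps$ depend only on the step laws and may change from line to line.

\subsection{Estimates for the unrestricted walk}

For $\theta_1,\theta_2\ge0$ let $\psi(\theta_1,\theta_2):=\E\re^{-\theta_1\xi_1-\theta_2\xi_2}-1$, and let
\[ \psi_e(\theta):=\E\re^{-\theta\xi_e}-1=\theta|\E\xi_e|+\E[\re^{-\theta\xi_e}-1+\theta\xi_e]. \]
The function $\psi_e$ is convex, and positive for $\theta>0$. Since $\xi_e\ge-1$ and $(\re^{-u}-1+u)/u^2$ is decreasing,
\begin{equation}\label{eq:psi}
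\theta'/\theta\le\psi_e(\theta')/\psi_e(\theta)\le C(\theta'/\theta)^2,\qquad0<\theta\le\theta'\le2.
\end{equation}
For $a\in\R$ put $t_e(a):=1/\psi_e(1/(1\vee|a|))$. This is the order of the time that coordinate $e$ needs to move a distance $|a|$. By~\eqref{eq:psi},
\begin{equation}\label{eq:t}
a'/a\le t_e(a')/t_e(a)\le C(a'/a)^2,\qquad1\le a\le a'.
\end{equation}

\begin{lemma}\label{lem:free}
For $e=1,2$ and all integers $m,n\ge1$,
\begin{itemize}
\item[(i)] $m\,\Pr[A^1_n=-m]=n\,\Pr[A^2_m=-n]$;
\item[(ii)] $\E[t_e(A^e_n)^{1/4}]\le Ct_{e'}(n)^{1/4}$;
\item[(iii)] $\Pr[A^e_n<0,\ c\le t_e(A^e_n)/t_{e'}(n)\le C]\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the cycle lemma, as in the hitting time theorem~\cite{kem61}. If $l$ steps sum to $(-m,-n)$, then exactly $n$ of their $l$ cyclic rotations have $T^2_n=l$. So both sides equal $mn\sum_{l\ge1}l^{-1}\Pr[S_l=(-m,-n)]$.

For the other parts take $e=1$. Run $S$ in continuous time with unit jump rate, which does not change $A:=A^1_n$, and put $T:=T^2_n$. Then $\exp(-\theta_1S^1_s-\theta_2S^2_s-s\psi(\theta_1,\theta_2))$ is a martingale, and $\E\re^{-\psi_2(\theta)T}=\re^{-n\theta}$.

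(ii) For $u\ge1$, choose $\theta$ with $1/\psi_2(\theta)=ut_2(n)$. Then $\Pr[T>ut_2(n)]\le Cn\theta\le Cu^{-1/2}$ by~\eqref{eq:psi}. Next let $a\ge1$ and $v\le t_1(a)/2$. The martingale with parameter $(1/a,0)$ has variance at most $Cv/t_1(a)$ at time $v$, so Doob's inequality gives
\[ \Pr\Bigl[\sup_{s\le v}|S^1_s|\ge a\Bigr]\le Cv/t_1(a). \]
With $v=u^{2/3}t_2(n)$ these two bounds give $\Pr[t_1(A)>ut_2(n)]\le Cu^{-1/3}$, and (ii) follows.

(iii) By (ii) we may ignore the upper bound on the ratio. It is enough to consider large $n$, because the result for large $n$ implies $\Pr[A^1_1<0]>0$.

Suppose first that $\xi$ has mean zero and finite variance, so that $t_e(n)\asymp n^2$. Correlation $-1$ would mean $\xi_2=-a\xi_1$ with $a$ and $1/a$ both positive integers, which (A1) excludes. So the range of the covariance matrix contains a vector with two negative coordinates. Donsker's theorem then gives $\Pr[A\le-cn]\ge c$.

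In all other cases $\psi_e(\theta)/\theta^2$ is bounded below for both $e$, and tends to infinity as $\theta\downarrow0$ for at least one $e$. Put $\theta_2=1/n$, choose $\theta_1$ with $\psi_1(\theta_1)=\psi_2(\theta_2)=:q$, and put $r=\psi(\theta_1,\theta_2)$. Then $\theta_1\theta_2=o(q)$, and
\[ r-2q=\E[(1-\re^{-\theta_1\xi_1})(1-\re^{-\theta_2\xi_2})]\ge-C\theta_1\theta_2, \]
since the product is negative only when one coordinate equals $-1$. Hence $r\ge3q/2$ for large $n$. By convexity $\theta_2\partial_2\psi(\theta_1,\theta_2)\ge r-q>0$. So $S^2$ has negative drift under the exponentially tilted law, $T$ is finite under that law, and
\[ \E\re^{-\theta_1A-rT}=\re^{-1}. \]
By convexity and~\eqref{eq:psi}, there is a constant $p=1+2\eps$ with $\psi_e(p\theta_e)\le3q/2$ for both $e$. Therefore $\E\re^{-rT}\le\re^{-p}$ and, by optional stopping, $\E\re^{-p\theta_1A-prT}\le1$. H\"older's inequality now gives
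\[ \re^{-1}\le\re^{\eps-p}+\Pr[\theta_1A<-\eps]^{1-1/p}. \]
So $\Pr[A<-\eps/\theta_1]\ge c$. Since $t_1(1/\theta_1)=t_2(n)$, this proves (iii).
\end{proof}

\subsection{An alternating chain}

Let the unrestricted walk run from one positive half-axis to the other coordinate line, and repeat this for as long as it lands on a positive half-axis. This is the chain of Schwarz's alternating method for the three-quarter plane. Its state space is $\N\times\{1,2\}$. For $x=(n,e')$ and $y=(m,e)$ put
\[ Q(x,y):=\Pr[A^e_n=m],\qquad B(x,y):=\Pr[A^e_n=-m],\qquad\zeta(x):=\Pr[A^e_n=0], \]
and let $Q$ and $B$ vanish between points of the same axis. Put also $\lambda(x):=1/n$ and $t(x):=t_{e'}(n)$. We have $Q1+B1+\zeta=1$, and $B1\ge c$ by Lemma~\ref{lem:free}. Define
\[ G:=\sum_{l\ge0}Q^l,\qquad N:=GB,\qquad h:=G\zeta=1-N1,\qquad\nu:=\lambda G. \]
Write $\nu_e(m)$ and $h_e(m)$ for the values at $(m,e)$, and set
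\[ M_e(a):=\sum_{j\ge1}\nu_{e'}(j)\,\Pr[A^e_j=a],\qquad a\in\Z. \]

\begin{lemma}\label{lem:nu}
We have $\lambda(x)N(x,y)=\lambda(y)N(y,x)$. For $m\ge1$,
\begin{equation}\label{eq:M}
\nu_e(m)=\frac1m+M_e(m),\qquad M_e(-m)=\frac{1-h_e(m)}m.
\end{equation}
Both $M_e(0)$ and $\sum_mh_e(m)/m$ are finite, and the numbers
\[ d_e:=M_e(0)-\sum_{m\ge1}\frac{h_e(m)}m \]
satisfy $d_1+d_2=0$.
\end{lemma}

\begin{proof}
Let $*$ denote the adjoint of a non-negative matrix with respect to $\lambda$. Lemma~\ref{lem:free}(i) says that $B^*=B$. For $x=(i,e')$ and $y=(j,e')$ it also gives
\[ \lambda(x)QB(x,y)=\frac1{ij}\sum_{m\ge1}m\,\Pr[A^e_i=m]\,\Pr[A^e_j=-m]=\frac1{ij}\E[(A^e_i)^+;A^e_{i+j}=0]. \]
In the same way $\lambda(y)QB(y,x)=\frac1{ij}\E[(A^e_i)^-;A^e_{i+j}=0]$. Both are finite, so they are equal by Lemma~\ref{lem:bridge}. Hence $QB=(QB)^*=BQ^*$, and $Q^lB=B(Q^*)^l=(Q^lB)^*$ for all $l$. Thus $N^*=N$. The identities~\eqref{eq:M} now restate $\nu=\lambda+\nu Q$ and $\nu B(y)=\lambda N(y)=\lambda(y)N1(y)$.

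To see that $M_1(0)<\infty$, define for $x\in\Z_+^2$
\[ g(x):=\sum_{j\ge1}j\,\nu_2(j)\,\Pr[x_2+A^2_{x_1}=-j]. \]
This is the mean of a non-negative function of the point where $x+S$ first meets the vertical line. It vanishes on axis $2$, and $g(m,0)=mM_1(-m)\le1$ by Lemma~\ref{lem:free}(i). The strong Markov property at the first visit to the axes shows that $g\le1$ on $\Z_+^2$. Choose $m\ge1$ with $\Pr[A^1_1=-m]>0$. Then, by Lemma~\ref{lem:free}(i) again,
\[ \Pr[A^1_1=-m]\,M_1(0)\le\sum_j\nu_2(j)\Pr[A^1_{j+1}=-m]\le2g(m,1)\le2. \]
Similarly $M_2(0)<\infty$. Finally, $M_1(0)+M_2(0)=\lambda G\zeta=\sum_x\lambda(x)h(x)$.
\end{proof}

The next lemma shows that $\nu$ gives bounded mass to each scale, and that little mass passes directly from a large scale to a much smaller one.

\begin{lemma}\label{lem:mass}
(i) For $a>0$, $\nu_e[a,2a]\le C$.

(ii) For $0<u\le u'$,
\[ \sum_{x:\,t(x)>u'}\nu(x)\,(Q+B)\one_{\{t\le u\}}(x)\le C(u/u')^\eps. \]
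\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:free}(iii) and the bound $\nu B\le\lambda$,
\[ c\,\nu\{u\le t\le2u\}\le\lambda\{cu\le t\le2Cu\}. \]
By~\eqref{eq:t} the right side is bounded in $u$, and (i) follows.

(ii) H\"older's inequality, Lemma~\ref{lem:free}(ii) and $Q1\le1-c$ give $Qt^\eps\le(1-c/2)t^\eps$ and $Bt^\eps\le Ct^\eps$ for small $\eps$. So $Gt^\eps$ and $Nt^\eps$ are at most $Ct^\eps$. By~\eqref{eq:t}, $\sum_{t(x)\le v}\lambda(x)t(x)^\eps\le Cv^\eps$. Therefore
\begin{equation}\label{eq:up}
\sum_{t(x)\le v}\lambda(x)\,(G+N)\one_{\{t>v'\}}(x)\le C(v/v')^\eps,\qquad v,v'>0.
\end{equation}
Put $f=(Q+B)\one_{\{t\le u\}}\le1$. Lemma~\ref{lem:free}(iii) gives $\one_{\{t\le u\}}\le CB\one_{\{t\le Cu\}}$, whence $Gf\le CN\one_{\{t\le Cu\}}$. The sum to be bounded is $\sum_x\lambda(x)G(f\one_{\{t>u'\}})(x)$. Split it at $t(x)=v:=\sqrt{uu'}$. The terms with $t(x)\le v$ contribute at most $C(v/u')^\eps$, by~\eqref{eq:up}. By the symmetry of $N$ and~\eqref{eq:up}, the others contribute at most
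\[ C\sum_{t(x)>v}\lambda(x)N\one_{\{t\le Cu\}}(x)=C\sum_{t(y)\le Cu}\lambda(y)N\one_{\{t>v\}}(y)\le C(u/v)^\eps.\qedhere \]
\end{proof}

\subsection{Definition and properties}

For $a\ge0$ put
\[ L_e(a):=\sum_{m\ge1}\nu_e(m)\frac a{a+m}. \]
The \emph{scale function} on axis $e$ is $L_e+d_e/2$. Lemma~\ref{lem:mass}(i) gives $|L_e(a)-\nu_e(0,a]|\le C$. Since $\nu\ge\lambda$, it follows that
\begin{equation}\label{eq:L}
\log(a'/a)-C\le L_e(a')-L_e(a)\le C+C\log(a'/a),\qquad1\le a\le a'.
\end{equation}
For large $n$ define $b=b(n)\ge1$ by $t_2(b)=t_1(n)$. This is the vertical distance that corresponds to the horizontal distance $n$, and $b\to\infty$. From now on $A_j$ means $A^1_j$.

\begin{lemma}\label{lem:L}
As $n\to\infty$ we have $L_2(b)-L_1(n)=O(1)$, and
\begin{gather}
\E\frac{|A_j|}{n+|A_j|}\le C(j/b)^{1/4}\quad\text{for }1\le j\le b,\label{eq:small}\\
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{j>Kb}\nu_2(j)\,\E\frac n{n+|A_j|}=0,\label{eq:large}\\
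\sum_{j\ge1}\nu_2(j)\,\E\frac n{n+|A_j|}=L_1(n)+d_1+o(1).\label{eq:match}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:t}, $|a|/(n+|a|)\le C(t_1(a)/t_1(n))^{1/4}$ and $t_2(j)/t_2(b)\le j/b$. So~\eqref{eq:small} follows from Lemma~\ref{lem:free}(ii).

In~\eqref{eq:large}, the event $A_j=0$ contributes a tail of the convergent series $M_1(0)$. For $K'\ge1$ and $K$ large, the event $0<|A_j|\le K'n$ contributes at most $C(K'^2/K)^\eps$, by Lemma~\ref{lem:mass}(ii). The event $|A_j|>K'n$ contributes at most $\sum_{|a|>K'n}M_1(a)\,n/|a|\le C/K'$. Let $n$, $K$ and $K'$ tend to infinity in turn.

By~\eqref{eq:M}, the sum in~\eqref{eq:match} equals
\[ \sum_{a\in\Z}M_1(a)\frac n{n+|a|}=L_1(n)+M_1(0)-\sum_{m\ge1}\frac{h_1(m)}m\,\frac n{n+m}, \]
which proves~\eqref{eq:match}. By~\eqref{eq:small} and~\eqref{eq:large}, the same sum is $\nu_2(0,b]+O(1)$.
\end{proof}

\section{Recurrence classification}\label{sec:class}

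\subsection{One crossing}

Fix a label $k$ and write $\gamma=\gamma_k$. By symmetry we may take $k\in\cS_1$. Start the walk from $(n,0)$, $n\ge1$, and let $(0,J_n)$ be the point where it first meets axis $2$. Since $d_1+d_2=0$, the increment of the scale function is
\[ \Lambda_n:=L_2(J_n)-L_1(n)-d_1. \]

\begin{proposition}\label{pro:key}
The crossing takes place a.s., $\E\Lambda_n^+<\infty$, and
\[ \lim_{n\to\infty}\E\Lambda_n=\pi\cot(\pi\gamma). \]
If $\gamma<1$, then also $\sup_n\E\re^{\eps|\Lambda_n|}<\infty$ for some $\eps>0$.
\end{proposition}

We first prove everything except the value of the limit for $\gamma<1$.

For $a\in\Z$, let $-O_a$ be the first non-positive position of boundary walk $k$ started from $a$; thus $O_a=-a$ for $a\le0$. It is finite by (A3). Consider the half-plane walk from $(n,0)$. Its first coordinate decreases by at most one per step, so it visits $(0,J_n)$ no later than $(-O_n,0)$. Until that visit it coincides with the quarter-plane walk, and afterwards it moves as $S$ until it meets the horizontal line. Hence
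\begin{equation}\label{eq:renew}
O_n\overset{d}{=}O_{A_{J_n}},
\end{equation}
where on the right $J_n$, $(A_j)$ and $(O_a)$ are independent.

Restrict~\eqref{eq:renew} to the event in Lemma~\ref{lem:free}(iii); when $J_n=0$ we simply have $O_n=0$. For all $v>0$ this gives
\[ \Pr[t_2(J_n)\ge v]\le C\,\Pr[t_1(O_n)\ge cv],\qquad\Pr[t_2(J_n)\le v]\le C\,\Pr[t_1(O_n)\le Cv]. \]
By~\eqref{eq:t} and Lemma~\ref{lem:over}, each $J_n$ therefore has a polynomial tail. Moreover, for large $n$ and all $u\ge1$,
\begin{equation}\label{eq:J}
\Pr[J_n\ge ub]\le Cu^{-\eps},\qquad\text{and if $\gamma<1$,}\quad\Pr[J_n\vee1\le b/u]\le Cu^{-\eps}.
\end{equation}
If $\gamma=1$, then $J_n/b\to0$ in probability. Now $\Lambda_n=L_2(J_n)-L_2(b)+O(1)$. By~\eqref{eq:L}, $\Lambda_n$ has a uniformly exponential upper tail, and also a uniformly exponential lower tail if $\gamma<1$. If $\gamma=1$, then $\Lambda_n\to-\infty$ in probability, and so $\E\Lambda_n\to-\infty$.

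\subsection{Identification of the cotangent}

Let $\gamma<1$. It is enough to show that every sequence $n\to\infty$ has a subsequence along which $\E\Lambda_n\to\pi\cot(\pi\gamma)$. The limit objects below may depend on the subsequence.

\paragraph{Step 1: passage to the limit.}
By~\eqref{eq:J}, Lemma~\ref{lem:free}(ii) and Lemma~\ref{lem:mass}(i), we may assume the following.
\begin{itemize}
\item $J_n/b$ converges in law to a random variable $J\in(0,\infty)$.
\item $A_{\lfloor b\rfloor}/n$ converges in law. The limit is infinitely divisible, so there is a L\'evy process $\bar A$ such that $A_j/n$ converges in law to $\bar A_s$ whenever $j/b\to s$.
\item The measures $\nu_1(n\,\cdot)$ and $\nu_2(b\,\cdot)$ converge vaguely on $(0,\infty)$ to $\bar\nu_1$ and $\bar\nu_2$, and $\bar\nu_e[a,2a]\le C$ for all $a>0$.
\end{itemize}
By~\eqref{eq:match},
\[ \E\Lambda_n=\sum_{j\ge1}\nu_2(j)\Bigl(\E\frac{J_n}{J_n+j}-\E\frac n{n+|A_j|}\Bigr)+o(1). \]
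By~\eqref{eq:small}, \eqref{eq:large} and~\eqref{eq:J}, the terms with $j/b\notin[1/K,K]$ have small absolute sum when $K$ and then $n$ are large. So, with $\chi(a):=|a|/(1+|a|)$,
\begin{equation}\label{eq:Theta}
\E\Lambda_n\to\Theta:=\int\bar\nu_2(\ud s)\Bigl(\E\chi(\bar A_s)-\E\frac s{J+s}\Bigr).
\end{equation}
The same estimates show that this integral converges absolutely, and that
\begin{equation}\label{eq:finite}
\int_{s\le1}\bar\nu_2(\ud s)\,\E\frac s{J+s}<\infty,\qquad\int_{s>1}\bar\nu_2(\ud s)\,\Pr[|\bar A_s|\le1]<\infty.
\end{equation}
Let $\bar M:=\int\bar\nu_2(\ud s)\Pr[\bar A_s\in\cdot\,]$. If $\phi$ is continuous with compact support in $\R\setminus\{0\}$, then~\eqref{eq:small} and~\eqref{eq:large} give $\sum_aM_1(a)\phi(a/n)\to\int\phi\,\ud\bar M$. Using~\eqref{eq:M} and $\sum_m h_1(m)/m<\infty$, we obtain
\begin{equation}\label{eq:barM}
\bar M(\ud a)=\bar\nu_1(\ud a)-\frac{\ud a}a\qquad\text{on }\R\setminus\{0\}.
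\end{equation}
In particular $\bar M(\ud a)=\ud a/|a|$ on $(-\infty,0)$.

\paragraph{Step 2: the overshoot equation.}
Let $(J,Z)$ be independent of $\bar A$, with $Z$ distributed as $\bar A_s$ given $J=s$. Then $A_{J_n}/n$ converges in law to $Z$. Let $W$ be the limit of $O_n/n$ from Lemma~\ref{lem:over}, taken independent of $Z$. Dividing~\eqref{eq:renew} by $n$ gives
\begin{equation}\label{eq:W}
W\overset d=Z^-+Z^+W.
\end{equation}
As $W>0$, we have $Z\ne0$ a.s. For $w\in\mathbb C\setminus(-\infty,0]$ put
\[ R(w):=\frac1{1+w}-\E\Bigl[\frac{Z^\gamma}{Z+w};Z>0\Bigr]. \]
For $x>0$ the density of $xW$ at $a>0$ is $\pi^{-1}\sin(\pi\gamma)\,a^{-\gamma}x^\gamma/(x+a)$. So~\eqref{eq:W} shows that $-Z$ has density $\pi^{-1}\sin(\pi\gamma)\,a^{-\gamma}R(a)$ on $(0,\infty)$. This density is at most $Ca^{-1-\gamma}$, and $R(a)\ge0$. Letting $a\to\infty$ in $aR(a)\ge0$ gives $\E(Z^+)^\gamma\le1$, and hence $\E\log(2+|Z|)<\infty$. From $R(|w|)\ge0$ and $|x+w|\ge(x+|w|)/\sqrt2$ we also get
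\begin{equation}\label{eq:Rbound}
|R(w)|\le3/(1+|w|),\qquad\Re w>0.
\end{equation}
For $\Im w>0$ and $x>0$, partial fractions and the beta integral give
\[ \E\frac1{w-xW}=\frac{1-x^\gamma(-w)^{-\gamma}}{x+w}. \]
Applying this to both sides of~\eqref{eq:W}, we find
\begin{equation}\label{eq:stieltjes}
\E\frac1{Z+w}=\frac1{1+w}-(-w)^{-\gamma}R(w),\qquad\Im w>0.
\end{equation}
For $0<\delta\le1$ and $a\in\R$, define
\[ F_\delta(a):=\E\frac a{Z+a+\ri\delta}. \]
We shall compute the limit of $\int(F_\delta-\chi)\,\ud\bar M$ as $\delta\downarrow0$ in two ways. The integrand vanishes at $0$.

\paragraph{Step 3: the first computation.}
For $a>0$, \eqref{eq:Rbound} and~\eqref{eq:stieltjes} give $|F_\delta(a)-\chi(a)|\le Ca^{1-\gamma}/(1+a)$, which is $\bar\nu_1$-integrable. Also $(-a-\ri\delta)^{-\gamma}\to\re^{\ri\pi\gamma}a^{-\gamma}$. By dominated convergence,
\[ \int(F_\delta-\chi)\,\ud\bar\nu_1\to-\re^{\ri\pi\gamma}I,\qquad\text{where}\quad I:=\int a^{1-\gamma}R(a)\,\bar\nu_1(\ud a)\in\R. \]
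Next,
\[ \int_\R(F_\delta-\chi)(a)\frac{\ud a}a=\E\int_\R\Bigl(\frac1{Z+a+\ri\delta}-\frac{\operatorname{sgn}a}{1+|a|}\Bigr)\ud a=-\ri\pi. \]
Fubini's theorem applies because the inner integrand has $L^1$ norm at most $C_\delta\log(2+|Z|)$. By~\eqref{eq:barM}, $F_\delta-\chi$ is $\bar M$-integrable and
\begin{equation}\label{eq:first}
\lim_{\delta\downarrow0}\int(F_\delta-\chi)\,\ud\bar M=\ri\pi-\re^{\ri\pi\gamma}I.
\end{equation}

\paragraph{Step 4: the second computation.}
We have
\begin{equation}\label{eq:rho}
\E\frac{|a|}{|Z+a+\ri\delta|}\le2+\rho_\delta(a),\qquad\rho_\delta(a):=\E\Bigl[\frac{|a|}{|Z+a+\ri\delta|};|Z+a|<\frac{|a|}2\Bigr].
\end{equation}
We claim that $\int_{|a|>1}\rho_\delta\,\ud\bar M<\infty$. For $a>1$, the bound on the density of $-Z$ gives $\rho_\delta(a)\le C_\delta a^{-\gamma}\log(2+a)$, and there $\bar M\le\bar\nu_1$. For $a<-1$ we have $\bar M(\ud a)=\ud a/|a|$, and integrating first in $a$ gives at most $C_\delta\E\log(2+|Z|)$. This proves the claim.

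Put $\Sigma_s:=\bar A_s+Z$. By the claim, $\E|\bar A_s/(\Sigma_s+\ri\delta)|<\infty$ for $\bar\nu_2$-almost every $s$. Given $J$, the pair $(\bar A_s,\Sigma_s)$ has the law of $(\bar A_s,\bar A_{s+J})$. So Lemma~\ref{lem:bridge} yields
\[ \E F_\delta(\bar A_s)=\E\frac{\bar A_s}{\Sigma_s+\ri\delta}=\E\Bigl[\frac s{J+s}\,\frac{\Sigma_s}{\Sigma_s+\ri\delta}\Bigr]. \]
Subtract $\E\chi(\bar A_s)$, integrate, and use~\eqref{eq:Theta}:
\begin{equation}\label{eq:second}
\int(F_\delta-\chi)\,\ud\bar M=-\Theta-\int\bar\nu_2(\ud s)\,\E\Bigl[\frac s{J+s}\,\frac{\ri\delta}{\Sigma_s+\ri\delta}\Bigr].
\end{equation}
We show that the last term vanishes as $\delta\downarrow0$. Its integrand is bounded in modulus by $\frac s{J+s}|\Sigma_s+\ri|^{-1}$. By~\eqref{eq:finite}, this bound is integrable over $\{s\le1\}$ and over $\{s>1,|\bar A_s|\le1\}$. By~\eqref{eq:rho}, its integral over $\{|\bar A_s|>1\}$ is at most
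\[ \int_{|a|>1}\frac{2+\rho_1(a)}{|a|}\,\bar M(\ud a)<\infty. \]
Furthermore,
\[ \int\bar\nu_2(\ud s)\,\Pr[\Sigma_s=0]=\int\Pr[Z=-a]\,\bar M(\ud a)=0, \]
because $Z$ has no atoms in $(-\infty,0]$ and $\bar M$ has none in $(-\infty,0)$. By dominated convergence, the right side of~\eqref{eq:second} tends to $-\Theta$.

\paragraph{Step 5: conclusion.}
Comparison with~\eqref{eq:first} gives
\[ \Theta+\ri\pi=\re^{\ri\pi\gamma}I, \]
with $\Theta$ and $I$ real. Hence $\Theta=\pi\cot(\pi\gamma)$, and Proposition~\ref{pro:key} is proved.\qed

\subsection{Supermartingale conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From the interior the walk reaches an axis a.s., so we may start on an axis. Let $(Y_l,k_l)$ be the distance from the origin and the label after $l$ crossings. This is a Markov chain, and $\tau<\infty$ exactly when some $Y_l$ equals $0$.

Put $a_k=\pi\cot(\pi\gamma_k)$ if $\gamma_k<1$. If some $\gamma_k$ equal $1$, give the corresponding $a_k$ finite values so negative that $\sum_k\mu_ka_k<0$. Let $\bar a=\sum_k\mu_ka_k$. As in~\cite{fmm,mpw}, we balance the labels by the Fredholm alternative: since $P$ is irreducible, there is a vector $\theta$ with $(P\theta)_k-\theta_k=\bar a-a_k$ for all $k$. Define
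\[ V(n,k):=L_e(n)+d_e/2+\theta_k,\qquad k\in\cS_e. \]
This function is bounded below and tends to infinity with $n$.

In case (i), Proposition~\ref{pro:key} shows that the mean increment of $V(Y_l,k_l)$ is at most $\bar a/2<0$ whenever $Y_l$ exceeds some $n_0$. So from every state the chain a.s.\ enters the finite set $\{Y\le n_0\}$. By (A2), it is a.s.\ absorbed at $0$.

In case (ii) all $\gamma_k<1$. For $Y_l>n_0$, the increment of $V$ has mean at least $\bar a/2>0$ and a uniformly bounded exponential moment. So for small $\delta>0$, the process $\exp(-\delta V(Y_l,k_l))$ is a supermartingale until $Y_l\le n_0$. From $(n,k)$, the probability that this ever happens is at most $C\re^{-\delta V(n,k)}$, which is less than $1$ for large $n$.
\end{proof}

\section{Stable tails}\label{sec:stable}

\subsection{The boundary walks}

Suppose that the rescaled walk $S$ converges to a L\'evy process $\bar S$ with centred stable coordinates of index greater than one. The time at which one coordinate of $\bar S$ first reaches a negative level is a.s.\ finite. At that time the coordinate crosses the level immediately, and $\bar S$ does not jump. So the functional limit theorem shows that the rescaled $A^e$ converges to the L\'evy process $\bar A^e$ defined from $\bar S$ in the same way.

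\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Both coordinates have the same normalization, so $A^1_n/n$ converges to $\bar A^1_1$, and $\bar A^1_v$ has the law of $v\bar A^1_1$. Hence there is $z$ with $\Im z\ge0$ such that
\begin{equation}\label{eq:cauchy}
\E\exp(\ri v\bar A^1_1)=\re^{\ri vz},\qquad v>0.
\end{equation}
Let $f(y)=\exp(\ri v(y_1+zy_2))$. The generator of $\bar S$ multiplies $f$ by a non-zero constant times the integral in~\eqref{eq:root}, with arguments taken in $[0,\pi]$. Start $\bar S$ from $(0,1)$ and stop it on the horizontal line. By~\eqref{eq:cauchy} and the Markov property, $f(\bar S)$ is then a bounded martingale. So $z$ solves~\eqref{eq:root}, by Dynkin's formula. Conversely, optional stopping shows that any root with $\Im z\ge0$ satisfies~\eqref{eq:cauchy}, so the root is unique. A real root would give $\bar S^1+z\bar S^2=0$ a.s.\ for the process started at $0$, contrary to (St).

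Thus $\bar A^1_1$ is Cauchy with centre $\Re z$ and scale $\Im z$; we call $z$ its parameter. By the law of large numbers for $\eta^1$, the position of boundary walk $1$ after $n$ steps, divided by $n\E\eta^1_2$, converges to the Cauchy law with parameter $r_1+z$. This law is strictly $1$-stable and gives mass $\arg(r_1+z)/\pi$ to $(-\infty,0)$. So $\gamma_1=\beta_1/\pi$. Exchanging the coordinates replaces $z$ by $1/\bar z$, so $\gamma_2=\beta_2/\pi$. Finally,
\[ \cot\beta_1+\cot\beta_2=\Delta/\Im z, \]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
By scaling, $\bar A^1$ and $\bar A^2$ are strictly stable, with indices $\alpha_1/\alpha_2<1$ and $\alpha_2/\alpha_1>1$. Since $t_e(a^e_n)\asymp n$, Lemma~\ref{lem:free}(iii) shows that both take negative values. The sums of $\eta^1_1$ are negligible on the scale of $A^1$, so boundary walk $1$ has an index $\gamma_1>0$. The variable $A^2_1$ is integrable with mean zero, so boundary walk $2$ has mean $\E\eta^2_2$.

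If $r_2<0$, then $\gamma_2=1$ and Corollary~\ref{cor:main} gives recurrence. If $r_2>0$, the probability that boundary walk $2$ started from $n$ ever becomes non-positive tends to $0$. By Lemma~\ref{lem:free}(iii), this probability is at least $c$ times the probability that $X$ reaches axis $1$ from $(0,n)$. So the walk is transient.
\end{proof}

\subsection{Moments and the critical case}

Assume the hypotheses of Theorem~\ref{thm:fine}. We use the complex coordinate
\[ w=x_1+zx_2=|w|\re^{\ri\phi},\qquad0\le\phi\le\omega. \]
The mean boundary steps then have arguments $\beta_1$ and $\omega-\beta_2$. For smooth $f$ put
\[ \cR f(x,y):=f(x+y)-f(x)-\nabla f(x)\cdot y,\qquad\cA f(x):=\int\cR f(x,y)\,\Pi(\ud y). \]
The next lemma lets us use the harmonic functions of~\cite{vw,aim}, although $\cA$ is non-local.

\begin{lemma}\label{lem:conformal}
We have $\omega\ge\pi/\alpha$. On $\R_+^2\setminus\{0\}$ we have $\cA\log w=0$, and $\cA w^s=0$ for $0<s<\alpha$.
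\end{lemma}

\begin{proof}
If $\alpha\omega<\pi$, the integrand in~\eqref{eq:root} would lie in a sector of opening less than $\pi$, and the integral could not vanish. Next, for a constant $c_s$,
\[ \int_0^\infty\bigl((1+rv)^s-1-srv\bigr)r^{-1-\alpha}\,\ud r=c_sv^\alpha,\qquad v\in\mathbb C\setminus(-\infty,0]. \]
Indeed, this holds for $v>0$ by scaling, and both sides are analytic. Take $v=(u_1+zu_2)/w$, whose argument lies in $[-\omega,\omega]$. Then $\cA w^s=\alpha c_sw^{s-\alpha}\int(u_1+zu_2)^\alpha\sigma(\ud u)=0$. The same argument applies to the logarithm.
\end{proof}

Write $Df(x)=\E_x f(X_1)-f(x)$ and $\Pr[|\xi|>r]=\ell(r)r^{-\alpha}$, where $\ell$ is slowly varying. Let $f$ be smooth on $\R_+^2\setminus\{0\}$, with gradient homogeneous of degree $s-1$, where $s<\alpha$. For large $|x|$ and any possible step $y$,
\[ |\cR f(x,y)|\le C|x|^s\min\bigl\{(|y|/|x|)^2,(|y|/|x|)^{1\vee s}\bigr\}. \]
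The measures $\Pr[\xi/r\in\cdot\,]/\Pr[|\xi|>r]$ converge to $\Pi$ away from $0$. Karamata's theorem and the last bound control the regions where $|y|/|x|$ is small or large. So, uniformly as $|x|\to\infty$,
\begin{equation}\label{eq:drift}
Df(x)=\begin{cases}\ell(|x|)\bigl(\cA f(x)+o(|x|^{s-\alpha})\bigr)&\text{in the interior},\\
\nabla f(x)\cdot\E\eta^e+O(|x|^{s-\alpha})&\text{on axis }e.\end{cases}
\end{equation}
We also use functions $g=|w|\re^{\varphi(\phi)}$ with $\varphi$ smooth. On axes $1$ and $2$, $\nabla g\cdot\E\eta^e$ has the sign of, respectively,
\begin{equation}\label{eq:g}
\cot\beta_1+\varphi'(0)\qquad\text{and}\qquad\cot\beta_2-\varphi'(\omega).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fine}(i)]
Put $s_\star=\alpha q_\star$. Since $\Delta<0$, we have $0<s_\star<\pi/\omega\le\alpha$. Let
\[ f=|w|^s\sin(\beta-s\phi), \]
with $s$ close to $s_\star$ and $\beta$ close to $\beta_1$. As $\beta_1-s_\star\omega=\pi-\beta_2>0$, we have $f\asymp|x|^s$. On the two axes, $\nabla f\cdot\E\eta^e$ has the sign of $\sin(\beta-\beta_1)$ and of $\sin(\beta+\beta_2-s\omega)$. Lemma~\ref{lem:conformal} gives $\cA f=0$. For $p\ne1$ close to $1$, strict concavity or convexity then shows that $\cA f^p$ has the sign of $p-1$. By homogeneity, $|\cA f^p|\asymp|x|^{sp-\alpha}$.

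First take $s<s_\star$, $p<1$, and $\beta<\beta_1$ with $\beta+\beta_2-s\omega>\pi$. Let $\alpha'>\alpha$. By~\eqref{eq:drift}, $Df^p(x)\le-c|x|^{sp-\alpha'}$ outside some ball. Let $\tau'$ be the hitting time of this ball. Before $\tau'$, the walk leaves $\{|x|\le r\}$ with probability at most $Cf(x)^pr^{-sp}$, and spends a mean time at most $Cf(x)^pr^{\alpha'-sp}$ in that set. With $r=n^{1/\alpha'}$ we get
\[ \Pr_x[\tau'>n]\le Cf(x)^pn^{-sp/\alpha'}. \]
Given $q<q_\star$, choose the parameters so that $q<sp/\alpha'$. By (A2), from the ball the origin is reached within a fixed number of steps with probability bounded below. Since the steps have moments of order $sp$, the duration of one such attempt, followed by a return to the ball, has bounded $q$th moment. The number of attempts has a geometric tail, and $q<1$. Hence $\E_x[\tau^q]<\infty$.

Now let $q>q_\star$. Take $s>s_\star$, $p>1$ and $v\in(1,\alpha)$ with $sp<\alpha\wedge vq$, and take $\beta>\beta_1$ with $\beta+\beta_2-s\omega<\pi$. Then $Df^p\ge0$ outside a ball.

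Choose $g$ so that both quantities in~\eqref{eq:g} vanish. Let $\vartheta\ge0$ be smooth, with $\vartheta(1)=0$ and $\vartheta=1$ outside $(1/2,2)$. In the drift of $\vartheta(g/r)$ the first-order term vanishes, both in the interior and on the axes. The remainder for a step $y$ is at most $C|y/r|^v$. So this drift is at most $Cr^{-v}$. Taking $r=g(x)$, we get $\Pr_x[\tau>c|x|^v]\ge1/2$ for large $|x|$. By the strong Markov property, for large $r$,
\[ \Pr_x\Bigl[\sup_n|X_n|>r\Bigr]\le2\,\Pr_x[\tau>cr^v]. \]
If $\E_x[\tau^q]<\infty$, then $\sup_nf(X_n)^p$ is integrable. Optional stopping then bounds $f(x)^p$ by the maximum of $f^p$ on the ball. This is possible for only finitely many $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}(ii)]
We follow~\cite{mpw} in using the square root of a logarithm. Let $f=\log|w|-\phi\cot\beta_1$. Then $\cA f=0$. Since $\Delta=0$, \eqref{eq:g} shows that $\nabla f\cdot\E\eta^e=0$ on axis $e$. So $Df=O(|x|^{-\alpha})$ on the axes.

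In the interior $Df(x)=\E\cR f(x,\xi)$. We have $\E\cR f(x,\xi^*)=O(|x|^{-2})$, because $\cA f=0$. For $\theta\in[0,1]$, the bound $|\nabla_y\cR f(x,y)|\le C|y|^\theta|x|^{-1-\theta}$ gives
\[ |\cR f(x,\xi)-\cR f(x,\xi^*)|\le C|x|^{-1-\theta}\,|\xi-\xi^*|\,(|\xi|+|\xi^*|)^\theta. \]
By H\"older's inequality, the right side is integrable for some $\theta>\alpha-1$. Hence $Df=O(|x|^{-\alpha-\eps})$ in the interior. For large $|x|$,
\[ D\sqrt f(x)=\frac{Df(x)-\E_x\bigl[(\sqrt{f(X_1)}-\sqrt{f(x)})^2\bigr]}{2\sqrt{f(x)}}. \]
An interior step increases $f$ by at least $1$ with probability at least $c|x|^{-\alpha}$. So $D\sqrt f\le-c|x|^{-\alpha}(\log|x|)^{-3/2}$ in the interior, while $D\sqrt f\le C|x|^{-\alpha}$ on the axes.

Choose $g$ so that both quantities in~\eqref{eq:g} are positive, and let $0<\eps<\alpha-1$. By~\eqref{eq:drift}, $Dg^{-\eps}\le-c|x|^{-1-\eps}$ on the axes and $Dg^{-\eps}=O(|x|^{-\alpha-\eps})$ in the interior. Thus $\sqrt f+g^{-\eps}$ has negative drift outside a finite set, and tends to infinity. By supermartingale convergence, $\liminf_n|X_n|<\infty$ a.s., and (A2) gives recurrence.
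\end{proof}

\appendix
\section{Technical results}\label{sec:app}

The first lemma is the usual identity for exchangeable increments. We need it for processes without a finite mean.

\begin{lemma}\label{lem:bridge}
Let $Y$ be a real L\'evy process, or a random walk indexed by integer times, with $Y_0=0$. Let $0<s<T$, and let $\phi$ be a Borel function with $\E|Y_s\phi(Y_T)|<\infty$. Then
\[ \E[Y_s\phi(Y_T)]=\frac sT\,\E[Y_T\phi(Y_T)]. \]
\end{lemma}

\begin{proof}
Extend the path beyond $[0,T]$ by $Y_{u+T}=Y_u+Y_T$. For each $u\in[0,T)$, the pair $(Y_{u+s}-Y_u,Y_T)$ has the law of $(Y_s,Y_T)$. The average of $Y_{u+s}-Y_u$ over $u\in[0,T)$ is $(s/T)Y_T$. Now apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:over}
Let $H$ be a renewal process on $\Z_+$ with positive increments, whose renewal function $U$ is regularly varying with index $\gamma\in(0,1]$. For $n\ge1$, let $n+O_n$ be its first value in $[n,\infty)$.
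\begin{itemize}
\item[(i)] For $u\ge1$, $\Pr[O_n>un]\le Cu^{-\gamma/2}$. If $\gamma=1$, then $O_n/n\to0$ in probability.
\item[(ii)] If $\gamma<1$, then $O_n/n$ converges in law to a variable $W$ with density $\frac{\sin(\pi\gamma)}\pi\frac{a^{-\gamma}}{1+a}$ on $(0,\infty)$. Moreover $\Pr[O_n\le y]\le C(y/n)^\eps$ for $1\le y\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $U$ is unbounded, $H_1$ is finite. It is classical that $U(x)\Pr[H_1>x]\to\sin(\pi\gamma)/(\pi\gamma)$, and the convergence in (ii) is the Dynkin--Lamperti theorem; see \cite[\S\S8.6, 8.8]{bgt}. Part (i) follows from $\Pr[O_n>un]\le U(n)\Pr[H_1>un]$ and Potter's bounds.

For the last claim, the renewal property gives
\[ \Pr[O_n\le y]\,U(y)\le\sum_{l\ge1}\Pr[n\le H_l\le n+2y]. \]
Put $r=y^{3/4}n^{1/4}$. For $l\le U(r)$, use $\Pr[H_l\ge n]\le l\,\E[H_1\wedge n]/n\le Cl/U(n)$. For $l>U(r)$, Gnedenko's local limit theorem gives $\sup_m\Pr[H_l=m]\le C/U^{-1}(l)$, where $U^{-1}$ is an asymptotic inverse of $U$, of index $1/\gamma>1$. Summing, with Karamata's theorem, we get
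\[ \Pr[O_n\le y]\le C\frac{U(r)^2}{U(y)U(n)}+C\frac{yU(r)}{rU(y)}. \]
By Potter's bounds, both terms are at most $C(y/n)^\eps$.
\end{proof}

\end{document}
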